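\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\def\bR{\mathbb{R}}\def\bZ{\mathbb{Z}}\def\bC{\mathbb{C}}\def\bP{\mathbb{P}}
\def\g{\mathfrak{g}}\def\t{\mathfrak{t}}\def\k{\mathfrak{k}}\def\p{\mathfrak{p}}
\def\a{\mathfrak{a}}\def\s{\mathfrak{s}}\def\n{\mathfrak{n}}
\def\fu{\mathfrak{u}}\def\fl{\mathfrak{l}}\def\fb{\mathfrak{b}}\def\fc{\mathfrak{c}}
\def\ve{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\cvx}{cvx}
\DeclareMathOperator{\Sq}{Sq}\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\im}{im}
\numberwithin{equation}{section}

\title[Real loci for arbitrary involutions]{Real loci of based loop groups for arbitrary involutions}
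\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An involution of a compact simply connected Lie group $G$, with fixed group $K$, induces an anti-symplectic involution $\tau$ of the based loop group $\Omega(G)$. For $G/K$ of maximal rank, Jeffrey and Mare showed that $\Omega(G)$ and $\Omega(G)^\tau$ have the same toral moment image and, after halving degrees, the same mod $2$ cohomology. We treat all involutions. We prove the convexity theorem which they left open, together with its nonabelian form for every invariant connected subgroup, and show that all moment values are attained by algebraic loops. We identify the nonabelian moment polyhedron of $\Omega(G)^\tau$ with that of the whole based loop group of a smaller group; in particular it does not depend on the root multiplicities. Finally, we show that the (equivariant) mod $2$ cohomology ring of $\Omega(G/K)$ is a canonical subquotient of that of $\Omega(G)$, with halved degrees and the same Schubert structure constants. The mod $2$ Pontryagin ring of $\Omega(G/K)$ is always commutative.
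\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a compact, connected and simply connected Lie group $G$, and let $\Omega(G)$ be the group of maps $\gamma:S^1\to G$ of Sobolev class $H^1$ with $\gamma(1)=e$. It is a symplectic manifold on which $G$ acts by conjugation and $S^1$ acts by $(e^{i\varphi}.\gamma)(\theta)=\gamma(\theta+\varphi)\gamma(\varphi)^{-1}$. Put\footnote{In \cite{JM} the first integrand is $\gamma^{-1}\gamma'$. The substitution $\gamma(\theta)\mapsto\gamma(-\theta)^{-1}$ exchanges the two conventions and commutes with the involution $\tau$ below.}
$$p(\gamma)=\frac1{2\pi}\int_0^{2\pi}\gamma'\gamma^{-1}d\theta,\qquad
E(\gamma)=\frac1{4\pi}\int_0^{2\pi}|\gamma'\gamma^{-1}|^2d\theta .$$
For a closed connected subgroup $H\subset G$, the moment map of $H\times S^1$ is
$$\Phi_H=(p_H,E):\Omega(G)\to\mathfrak h\oplus\bR,\qquad p_H=\pr_{\mathfrak h}\circ\, p .$$
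We fix an embedding $G\subset U(n_0)$. A loop is \emph{algebraic of degree at most $n$} if it has the form $\sum_{|j|\le n}A_jz^j$. The algebraic loops form a subgroup $\Omega_{\rm alg}(G)$.

Let $\sigma$ be \emph{any} automorphism of $G$ of order two, and let $K=G^\sigma$. The formula
\begin{equation}\label{tau}\tau(\gamma)(z)=\sigma(\gamma(\bar z))\end{equation}
defines an anti-symplectic involution of $\Omega(G)$, whose fixed points we call \emph{real}. Let $\g=\k\oplus\p$ be the eigenspace decomposition of $\sigma$. Choose maximal abelian subspaces $\a\subset\p$ and $\t\subset\g$ with $\a\subset\t$, let $A\subset T$ be the corresponding tori, and put
$$I=\{\lambda\in\t:\exp(2\pi\lambda)=e\},\qquad I_A=I\cap\a .$$
The inner product on $\g$ is assumed to be invariant under $\Ad(G)$ and $\sigma$ and rational on $I$; the negative of the Killing form will do.

The pair $(G,K)$ has \emph{maximal rank} if $A=T$. Under this assumption Jeffrey and Mare \cite{JM} proved two theorems. The first is the equality $\Phi_T(\Omega(G)^\tau)=\Phi_T(\Omega(G))$, an analogue of Duistermaat's theorem \cite{Du}, which they deduced from the convexity theorems of Atiyah and Pressley \cite{AP} and of Terng \cite{Te}. The second is a degree-halving isomorphism between the mod $2$ cohomology rings of $\Omega(G)$ and $\Omega(G)^\tau$. They also showed that both statements fail, as they stand, for other involutions. Our purpose is to prove the forms of these theorems which hold in general.

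\begin{theorem}\label{first}
(a) For every closed connected subgroup $H\subset G$ with $\sigma(H)=H$,
$$\Phi_H(\Omega(G)^\tau)=\Phi_H(\Omega_{\rm alg}(G)^\tau)=\Phi_H(\Omega(G))\cap(\p\oplus\bR).$$
Each point $(q,\ve)$ of this set is the image of a real algebraic loop of degree at most $c(1+\sqrt\ve)$, where $c$ is independent of $H$, $q$ and $\ve$.

(b) For $H=A$ one has
$$\Phi_A(\Omega(G)^\tau)=\Phi_A(\Omega(G))=\cvx\{(\lambda,\tfrac12|\lambda|^2):\lambda\in I_A\}.$$
\end{theorem}

\noindent{\bf Remarks.}
1. Part (b) answers the question in Remark 1 after \cite[Theorem 1.1]{JM}. Part (a) is the loop group version of the theorem of O'Shea and Sjamaar \cite{OS}. The order of the degree bound is optimal, since a loop of degree $n$ has energy $O(n^2)$.

2. The closest earlier work is that of Holden \cite{Ho}. He proved nonabelian convexity for $\Omega_{\rm alg}(G)$ and, for $H=G$ and $\sigma$ of maximal rank, that $\Omega_{\rm alg}(G)$ and its real locus have the same moment polyhedron. Like him, and like Atiyah and Pressley, we apply finite dimensional theorems to Schubert varieties. He passes to $H^1$ loops by density. We obtain exact equalities by showing that the loops of least energy in a level of $p$ are algebraic.

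3. Jeffrey and Mare also asked about individual Schubert varieties. Proposition \ref{schubert} determines, for every $\sigma$, those for which Duistermaat's equality holds.

\smallskip

Our second result identifies the image for $H=G$. Let $\Sigma$ be the system of restricted roots of $\a$ and $\Sigma_0=\{\beta\in\Sigma:2\beta\notin\Sigma\}$. There is a semisimple subalgebra $\g_0\subset\g$ with Cartan subalgebra $\a$ and root system $\Sigma_0$ (see Section \ref{transfer}). Let $G_0$ be the simply connected group with Lie algebra $\g_0$, equipped with the induced inner product. Choose a closed chamber $\a_+$ of $\Sigma$ and a closed chamber $\t_+\supset\a_+$ of $G$; then $\a_+=\a\cap\t_+=\pr_\a(\t_+)$. Put
$$\Delta(G)=\Phi_G(\Omega(G))\cap(\t_+\times\bR),$$
and define $\Delta(G_0)\subset\a_+\times\bR$ in the same way.

\begin{theorem}\label{second}
One has
$$\Phi_G(\Omega(G)^\tau)\cap(\a_+\times\bR)=\pr_{\a\oplus\bR}\Delta(G)=\Delta(G_0).$$
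In particular this polyhedron does not depend on the multiplicities of the restricted roots.
\end{theorem}

\noindent{\bf Remark.} This does not follow from Theorem \ref{first}(b), because $\Delta(G_0)$ can be smaller than the dominant part of the abelian polyhedron (Section \ref{examples}). The finite dimensional model is the theorem of Kapovich, Leeb and Millson \cite{KLM1,KLM2} that the side lengths of polygons in a symmetric space of noncompact type depend only on the Weyl group. Their proof uses buildings. Ours combines the Morse index theorem, Littelmann's paths \cite{Li}, and a dimension count of the kind used by Belkale and Kumar \cite{BK} and Ressayre \cite{Re}.

\smallskip

We turn to cohomology, always with coefficients in $\bZ_2$. Let $S$ be either the trivial group or $A\times S^1$, and let $S_2=\{s\in S:s^2=1\}$. Write $c\mapsto\bar c$ for the degree-halving isomorphism $H^{2*}(BS)\to H^*(BS_2)$ which sends $c_1$ of a character to $w_1$ of its restriction. The $H^*(BS)$-module $H_S^*(\Omega(G))$ has a basis of Schubert classes $x_\mu$, $\mu\in I$, of degree $2\ell(\mu)$ (see Section \ref{cells}). Write
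$x_\lambda x_\mu=\sum_{\nu\in I}c_{\lambda\mu}^\nu x_\nu$. The group $\Gamma=S\rtimes\langle\tau\rangle$ acts on $\Omega(G)$, and there are restriction maps
$$H_S^*(\Omega(G))\xleftarrow{\ \rho\ }H^*_\Gamma(\Omega(G))\xrightarrow{\ r\ }H^*_{S_2\times\langle\tau\rangle}(\Omega(G)^\tau).$$
Put $R=\im\rho$ and $N=\rho(\ker r)$. Thus $N$ is an ideal of the ring $R$.

\begin{theorem}\label{third}
(a) $H^*_{S_2}(\Omega(G)^\tau)$ is a free $H^*(BS_2)$-module with a basis $y_\lambda$, $\lambda\in I_A$, where $\deg y_\lambda=\ell(\lambda)$, such that the map
$$\kappa:\sum_{\mu\in I}c_\mu x_\mu\longmapsto\sum_{\lambda\in I_A}\bar c_\lambda y_\lambda$$
induces a degree-halving ring isomorphism $R/N\simeq H^*_{S_2}(\Omega(G)^\tau)$. The ring $R$ contains $x_\lambda$ for all $\lambda\in I_A$. Hence
$$y_\lambda y_\mu=\sum_{\nu\in I_A}\bar c_{\lambda\mu}^{\,\nu}\,y_\nu\qquad(\lambda,\mu\in I_A).$$

(b) Let $S$ be trivial. Then $\kappa\circ\Sq^{2i}=\Sq^i\circ\,\kappa$ on $R$. If $x^\mu$ and $y^\lambda$ are the dual homology bases, and $x^\lambda x^\mu=\sum_{\nu\in I}b^{\lambda\mu}_\nu x^\nu$ is the Pontryagin product, then
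$$y^\lambda y^\mu=\sum_{\nu\in I_A}b^{\lambda\mu}_\nu y^\nu\qquad(\lambda,\mu\in I_A).$$
\end{theorem}

\begin{corollary}\label{sym}
Theorem \ref{third} holds with $\Omega(G/K)$ in place of $\Omega(G)^\tau$. In particular, the mod $2$ Pontryagin ring of the loop space of every compact simply connected symmetric space is commutative.
\end{corollary}

\noindent{\bf Remarks.}
1. In maximal rank $I_A=I$, so $R$ is the whole ring and $N=0$. This is \cite[Theorem 1.2]{JM}. For general $\sigma$ the Betti numbers are due to Bott and Samelson \cite{BS}, and the real cells are described by Mitchell \cite{Mi}. For special classes of involutions, and with $2$ inverted, the (co)homology has been studied by O'Brien \cite{OB} and Elkner \cite{El}.

2. The comparison of real and complex cycles mod $2$ goes back to Borel and Haefliger \cite{BH}. We use the conjugation equation of Hausmann, Holm and Puppe \cite{HHP}, although $\Omega(G)$ is a conjugation space only in maximal rank. For trivial $S$, what we prove amounts to effectivity in the sense of Kalinin; see Kharlamov and R\u{a}sdeaconu \cite{KR}. The role of the Steenrod squares in this setting was found by Kalinin and by Franz and Puppe \cite{FP}.

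\smallskip

\noindent{\bf Note.} We write $z=e^{i\theta}$ and identify $\lambda\in I$ with the loop $z^\lambda=\exp(\theta\lambda)$. Roots are real linear forms, so $\ad x$ acts on $\g_\alpha$ by $i\alpha(x)$. A hyperplane \emph{separates} two points if they lie strictly on opposite sides of it.

\section{The moment images of $\Omega(G)^\tau$}

\subsection{Duistermaat type convexity for $H\times S^1$}

We first recall the projective model of $X=\Omega_{\rm alg}(G)$; see \cite[Chapters 4, 8, 9, 11]{PS}. One has $X=L/L^+$, where $L=G^\bC(\bC[z,z^{-1}])$ and $L^+=G^\bC(\bC[z])$. Extend $\sigma$ antiholomorphically to $G^\bC$. Then (\ref{tau}) defines an automorphism of $L$ which preserves $L^+$.

Rescale the inner product so that $|\lambda|^2\in2\bZ$ on $I$. It then determines a central extension $\hat\g$ of $\g^\bC[z,z^{-1}]$, and an irreducible unitary integrable $\hat\g$-module $V$ generated by a vector $v_0$ which is killed by $\g^\bC[z]$. The group $G\times S^1$ acts unitarily on $V$, and $\tau$ acts antiunitarily; both fix $v_0$. For $\gamma\in X$ let $v_\gamma$ be a unit vector in the line $\gamma[v_0]$. The map $\gamma\mapsto[v_\gamma]$ is an equivariant embedding $X\to\bP(V)$, and
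\begin{equation}\label{expect}
(i\zeta v_\gamma,v_\gamma)=\langle\zeta,\Phi_G(\gamma)\rangle\qquad(\zeta\in\g\oplus\bR).
\end{equation}
So the following theorem applies to invariant projective subvarieties of $X$, with $U=H\times S^1$ and the involution $(h,s)\mapsto(\sigma(h),s^{-1})$.

\begin{theo}\label{finite}
Let a compact connected group $U$ act unitarily on a finite dimensional space $V'$. Define $\Psi:\bP(V')\to\fu^*=\fu$ by $\langle\Psi[v],\zeta\rangle=(i\zeta v,v)$ for unit vectors $v$. Let $Y\subset\bP(V')$ be a closed irreducible $U$-invariant subvariety.

(a) {\rm(Mumford \cite[Appendix]{Ne}, Brion \cite{Br})} The intersection of $\Psi(Y)$ with a closed chamber is a rational convex polytope. A rational point $\zeta$ of the chamber lies in it if and only if, for some $k\geq1$, the span of $\{v^{\otimes k}:[v]\in Y\}$ contains a lowest weight vector of weight $-k\zeta$.

(b) {\rm(O'Shea and Sjamaar \cite{OS})} Let $\sigma$ be an involution of $U$, with $(-1)$-eigenspace $\fu^-$, and let $\tau$ be an antiunitary involution of $V'$ with $\tau g=\sigma(g)\tau$ for $g\in U$. If $Y$ is $\tau$-invariant and has a smooth real point, then $\Psi(Y^\tau)=\Psi(Y)\cap\fu^-$.
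\end{theo}

Since our varieties are singular, we recall the argument for (b). One inclusion follows from $\Psi\tau=-\sigma\Psi$. Write $\fu^-=\Ad(U^\sigma)\fb_+$, where $\fb_+$ is a restricted chamber; it is a rational cone inside a chamber of $\fu$. The set $\Psi(Y^\tau)$ is compact and $U^\sigma$-invariant, so by (a) it is enough to show that it contains each rational $\zeta\in\Psi(Y)\cap\fb_+$. Let $\mathcal O$ be the orbit of $-\zeta$, with the antiholomorphic involution $-\sigma$. The moment map of $Y\times\mathcal O$ takes the value $0$, so the semistable set is nonempty and Zariski open. It contains a real point, because the real points of an irreducible variety with a smooth real point are Zariski dense. The downward gradient flow of the squared norm of the moment map preserves the real points of $Y\times\mathcal O$ and carries semistable points to the zero level \cite{Ki,Ne}. Thus $\Psi(Y^\tau)$ meets $\Ad(U)\zeta\cap\fu^-=\Ad(U^\sigma)\zeta$, as required.

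Fix $\lambda_0\in I$ with a nonzero component in every simple ideal of $\g$, and let $Y_k$ be the closure of the $L^+$-orbit of $k\lambda_0$. It is an irreducible $G\times S^1$-invariant projective variety, smooth at $k\lambda_0$. It is the union of the orbits $L^+\mu$ with $\mu\in I\cap\cvx(kW\lambda_0)$, where $W$ is the Weyl group. All loops in $L^+\mu$ have the same degree as $z^\mu$, since the orders of the poles of $\gamma$ and $\gamma^{-1}$ at $0$ depend only on $L^+\gamma L^+$. As $\cvx(W\lambda_0)$ is a neighbourhood of $0$, there is $c_0>0$ with
\begin{equation}\label{deg}
\{\gamma:\deg\gamma\le k/c_0\}\subset Y_k\subset\{\gamma:\deg\gamma\le c_0k\}.
\end{equation}
The next result, proved in Section \ref{least}, reduces $H^1$ loops to these varieties.

\begin{propo}\label{reduce}
There is a constant $c_1$ such that $(p(\delta),\ve)\in\Phi_G(Y_k)$ whenever $\delta\in\Omega(G)$, $\ve\ge E(\delta)$ and $k\ge c_1(1+\sqrt\ve)$.
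\end{propo}

\begin{coro}\label{poly}
For every closed connected $H\subset G$, the intersection of $\Phi_H(\Omega(G))$ with a closed chamber is closed and convex, and below any given energy it coincides with a rational polytope. Moreover $\Delta(G)$ is the epigraph of a convex function $\t_+\to\bR$.
\end{coro}

\begin{proof}
Project to $\mathfrak h\oplus\bR$ and apply Theorem \ref{finite}(a) to the increasing sequence $Y_k$. For the last statement, note that the projection of $\Delta(G)$ to $\t$ contains $\cvx(I\cap\t_+)=\t_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
(a) We have $p\circ\tau=-\sigma\circ p$, so $p$ and $p_H$ map real loops to $\p$. It remains to realize a given value $\Phi_H(\delta)=(q,\ve)$ with $q\in\p$ by a real algebraic loop of the stated degree.

Write $G=G_1\times G_2$, where $G_2$ is the product of the simple factors fixed pointwise by $\sigma$. Then $G_1\ne\{e\}$ and $\p\subset\g_1$. Since $\p=\Ad(K)\a$, no simple ideal of $\g_1$ is orthogonal to $\a$. We can therefore form the varieties $Y_k$ of $G_1$ with $\lambda_0\in I_A$. They are $\tau$-invariant and have the smooth real point $k\lambda_0$.

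Let $H_1$ be the identity component of $H\cap G_1$; its Lie algebra contains $\mathfrak h\cap\p$. The $G_1$-component $\delta_1$ of $\delta$ satisfies $p_{H_1}(\delta_1)=q$ and $E(\delta_1)\le\ve$. Take $k=\lceil c_1(1+\sqrt\ve)\rceil$. By Proposition \ref{reduce} and Theorem \ref{finite}(b), there is $\gamma\in Y_k^\tau$ with $\Phi_{H_1}(\gamma)=(q,\ve)$. As $p_H(\gamma)\in\mathfrak h\cap\p\subset\mathfrak h_1$, we have $p_H(\gamma)=q$. The degree bound follows from (\ref{deg}).

(b) The first equality is a case of (a). The image is convex and contains $\Phi_A(\lambda)=(\lambda,\frac12|\lambda|^2)$ for $\lambda\in I_A$. Conversely, take $\gamma\in X^\tau$ and apply Theorem \ref{finite} to the closure $Y$ of its $(A\times S^1)^\bC$-orbit. Each vertex of $\Phi_A(Y)$ is the image of a real loop, and a point of $Y$ which maps to a vertex is fixed by $A\times S^1$. A fixed loop is a homomorphism $\exp(\theta\lambda)$ with $[\lambda,\a]=0$. If it is real then $\lambda\in\p$, so $\lambda\in I_A$ by the maximality of $\a$.
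\end{proof}

\subsection{Loops of least energy}\label{least}

For $\xi\in\g$ put
$$\phi_\xi=E-\langle\xi,p\rangle .$$
Up to an additive constant, $\phi_\xi(\gamma)$ is the energy of the path $e^{-\theta\xi}\gamma(\theta)$ from $e$ to $e^{-2\pi\xi}$. Hence the critical points of $\phi_\xi$ are the loops
\begin{equation}\label{crit}
\gamma(\theta)=e^{\theta\xi}e^{\theta\eta},\qquad e^{2\pi\xi}e^{2\pi\eta}=e,
\end{equation}
and the index of $\gamma$ is that of the geodesic $e^{\theta\eta}$, $0\le\theta\le2\pi$. For such a loop
\begin{equation}\label{vel}
\gamma'\gamma^{-1}=\Ad(e^{\theta\xi})(\xi+\eta).
\end{equation}

\begin{lemma}\label{min}
The energy attains its minimum on each nonempty level of $p$. There is a constant $c_2$ such that every minimizer $\gamma$ is algebraic of degree at most $c_2(1+\sqrt{E(\gamma)})$.
\end{lemma}

\begin{proof}
A minimizing sequence has a subsequence which converges uniformly and weakly in $H^1$. Along it $p$ is continuous and $E$ is lower semicontinuous. So a minimizer $\gamma$ exists.

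Let $G'$ be the closed subgroup generated by the values of $\gamma$. It is connected; put $\s=[\g',\g']$. For a variation $e^{tw}\delta$ in $\Omega(G')$ we have
$$dp_\delta(w)=\frac1{2\pi}\int_0^{2\pi}[w,\delta'\delta^{-1}]\,d\theta\in\s .$$
Thus $p$ maps the component of $\gamma$ in $\Omega(G')$ to $p(\gamma)+\s$. This map is a submersion at $\gamma$. Indeed, if $\zeta\in\s$ is orthogonal to the image of $dp_\gamma$, then $[\gamma'\gamma^{-1},\zeta]=0$ almost everywhere. So $\Ad(\gamma^{-1})\zeta$ is constant, $G'$ centralizes $\zeta$, and $\zeta=0$.

By the Lagrange multiplier rule, $\gamma$ is a critical point of $\phi_\xi$ on $\Omega(G')$ for some $\xi\in\s$, and the Hessian is nonnegative on $\ker dp_\gamma$. Hence $\gamma$ has the form (\ref{crit}) with $\eta\in\g'$, and its index in $\Omega(G')$ is at most $\dim G$. An eigenvalue $i\omega\ne0$ of $\ad\eta$ on $\s^\bC$ gives conjugate points at all multiples of $2\pi/|\omega|$. The Morse index theorem therefore gives $|\omega|\le\dim G+1$.

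Move the central component of $\eta$ to $\xi$, so that $\eta\in\s$; this does not change $\gamma$. Up to isomorphism there are only finitely many compact semisimple Lie algebras with a faithful representation on $\bC^{n_0}$, and finitely many such representations. So the bound on $\ad\eta$ gives a bound on the matrix $\eta$ which is independent of $\gamma$. By (\ref{vel}), $|\xi+\eta|^2=2E(\gamma)$. The entries of $e^{\theta\xi}e^{\theta\eta}$ are therefore finite sums of exponentials with frequencies $O(1+\sqrt{E(\gamma)})$. They are $2\pi$-periodic by (\ref{crit}), so only integer frequencies occur.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduce}]
In the unit quaternions, the algebraic loop $e^{\theta\mathbf i}e^{\theta(-\mathbf i+\sqrt3\,\mathbf j)}$ is nonconstant and has $p=0$, by (\ref{vel}). A nontrivial homomorphism $SU(2)\to G$ carries it to a loop $\gamma_0\in X$ with $p(\gamma_0)=0$ and $E(\gamma_0)>0$.

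After conjugating $\delta$ we may assume that $q=p(\delta)\in\t_+$. Let $\gamma$ minimize $E$ on $p^{-1}(q)$, and let $n$ be the least positive integer with $n^2E(\gamma_0)\ge2\ve$. By Lemma \ref{min} and (\ref{deg}), the loops $\gamma(z)$, $\gamma(z^2)$ and $\gamma_0(z^n)$ lie in $Y_k$ if $c_1$ is large enough. So the convex set $\Phi_G(Y_k)\cap(\t_+\times\bR)$ contains
$$(q,E(\gamma)),\qquad(2q,4E(\gamma)),\qquad(0,n^2E(\gamma_0)).$$
The midpoint of the last two is $(q,\ve')$ with $\ve'\ge\ve\ge E(\gamma)$. Hence the set contains $(q,\ve)$.
\end{proof}

\subsection{The polyhedron for $G\times S^1$}\label{transfer}

The algebra $\g_0$ is the compact form of the split subalgebra of Borel and Tits \cite[Th\'eor\`eme 7.2]{BT}. To construct it, choose for each simple root of $\Sigma_0$ a nonzero vector of that $\a$-weight in $\k+i\p$. These vectors and their adjoints generate $\g_0^\bC$.

A \emph{wall} is a hyperplane $\{\beta=n\}$ in $\a$, where $\beta\in\Sigma_0$ and $n\in\bZ$. If $\alpha$ is a root of $G$ with $\alpha|_\a\ne0$, then the zero set of $\alpha-n$ in $\a$ is a wall. The \emph{multiplicity} of a wall is the number of pairs $(\alpha,n)$ such that $\alpha-n$ vanishes on it and is positive on a given side of it. Reflections in walls preserve multiplicities, since they are composed of elements of the restricted Weyl group and translations by $I_A$.

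Consider a loop $\gamma$ in $G_0$ of the form (\ref{crit}), with $\xi\in\a$ and $\eta\in\g_0$. Let $\fl\subset\g_0$ be the fixed algebra of $\Ad(e^{2\pi\xi})$. It contains $\a$ and $\eta$. Choose $g\in\exp\fl$ with $\Ad(g)\eta\in\a$, and put $\lambda=\xi+\Ad(g)\eta$. Then $e^{2\pi\lambda}=e$ and
\begin{equation}\label{factor}
\gamma=\psi\,z^\lambda g,\qquad\text{where }\psi(\theta)=e^{\theta\xi}g^{-1}e^{-\theta\xi}.
\end{equation}
Suppose that $q=p(\gamma)$ is a regular element of $\a$. Let $n_j$ be the number of walls of multiplicity $j$ which separate $\xi$ from $\lambda$. Let $n_j'$ be the number of walls of multiplicity $j$ which pass through $0$ and separate $\xi$ from $q$. We prove the following in Section \ref{count}.

\begin{propo}\label{walls}
For every $j$ one has $n_j'\le n_j$.
\end{propo}

For $\xi\in\a$, let $D_\xi$ be the Hermitian operator $i(-\xi,1)$ on $V$ and on its tensor powers. Then
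\begin{equation}\label{D}
(D_\xi v_\delta,v_\delta)=\phi_\xi(\delta),\qquad[D_\xi,z^nx]=(\alpha(\xi)-n)z^nx
\end{equation}
for $\delta\in X$ and $x\in\g_\alpha$. The same formula, with $\alpha=0$, holds for $x\in\t^\bC$.

\begin{proof}[Proof of Theorem \ref{second}]
Loops in $G_0$ give loops in $G$, so
$$\Delta(G_0)\subset\Delta(G)\cap(\a\oplus\bR)\subset\pr_{\a\oplus\bR}\Delta(G).$$
By Theorem \ref{first}, the middle set is $\Phi_G(\Omega(G)^\tau)\cap(\a_+\times\bR)$. We must show that the last set lies in the first.

Let $q$ be an interior point of $\a_+$, and let $\gamma\in\Omega(G_0)$ have least energy subject to $p(\gamma)=q$. By Corollary \ref{poly}, $\Delta(G_0)$ is the epigraph of a convex function; let $\xi\in\a$ be a subgradient at $q$. Thus
\begin{equation}\label{support}
\ve'-\langle\xi,q'\rangle\ge\phi_\xi(\gamma)
\end{equation}
for all $(q',\ve')\in\Delta(G_0)$. It suffices to prove (\ref{support}) on $\Delta(G)$. For then $\ve'\ge E(\gamma)$ whenever $(q',\ve')\in\Delta(G)$ and $\pr_\a q'=q$; the points with $\pr_\a q'$ interior to $\a_+$ are dense in the convex set $\Delta(G)$; and $\Delta(G_0)$ is closed.

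\emph{Step 1: $n_j=n_j'$ for all $j$.} For $x\in\g_0$, let $x^+$ be its conjugate in $\a_+$ and put $h(x)=\langle\xi,x^+-x\rangle$. By (\ref{support}), the function $\phi_\xi-h\circ p$ on $\Omega(G_0)$ has a minimum at $\gamma$. Near $q$ use the coordinates $x=\Ad(e^w)y$, where $y\in\a$ and $w=\sum_{\beta>0}w_\beta$ lies in the sum of the real root planes of $\g_0$. Then
$$h(x)=\tfrac12\sum_{\beta>0}\beta(\xi)\beta(y)|w_\beta|^2+O(|w|^3).$$
So $dh_q=0$. Therefore $\gamma$ is critical for $\phi_\xi$ and has the form (\ref{crit}), and the Hessian of $\phi_\xi$ at $\gamma$ is at least the pull-back of the Hessian of $h$ at $q$. The index of the former is thus at most the index of the latter, which is $2\sum_jn_j'$. By the Morse index theorem, the former index is
$$2\,\#\{(\beta,n)\in\Sigma_0\times\bZ:0<n<\beta(\lambda-\xi)\}=2\sum_jn_j;$$
for the equality, replace $n$ by $\beta(\lambda)-n$. Hence $\sum n_j\le\sum n_j'$, and Proposition \ref{walls} gives $n_j=n_j'$ for all $j$. Multiplying by $j$ and summing, we obtain
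\begin{equation}\label{dim}
\#\{(\alpha,n):\alpha(\xi)<n<\alpha(\lambda)\}=\#\{\alpha:\alpha(\xi)<0<\alpha(q)\},
\end{equation}
where $\alpha$ now runs over the roots of $G$.

\emph{Step 2: a decomposition of $\hat\g$.} Regard $\gamma$ as a point of $X$, and grade $\hat\g$ by the eigenvalues of $\ad D_\xi$. The loop $\gamma$ is fixed by the group generated by $(-\xi,1)$, so $D_\xi v_\gamma=\phi_\xi(\gamma)v_\gamma$. Hence the stabilizer $\s\subset\hat\g$ of the line $\bC v_\gamma$ is graded. Modulo the centre it equals $\Ad(\gamma)\g^\bC[z]$. The algebraic loop $\psi$ in (\ref{factor}) satisfies $e^{-t\xi}\psi(\theta+t)e^{t\xi}=\psi(\theta)$, so $\Ad\psi$ preserves the grading. The algebra $\Ad(z^\lambda)\g^\bC[z]$ is spanned by $\t^\bC[z]$ and the $z^n\g_\alpha$ with $n\ge\alpha(\lambda)$. Consequently the codimension of $\s^{<0}$ in $\hat\g^{<0}$ is the left side of (\ref{dim}).

The right side is $\dim\n^{<0}$, where $\n=\bigoplus_{\alpha(q)>0}\g_\alpha$. For $0\ne x=\sum x_\alpha\in\n$, formula (\ref{expect}) gives
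$$\|xv_\gamma\|^2-\|x^*v_\gamma\|^2=([x^*,x]v_\gamma,v_\gamma)=\sum_\alpha\alpha(q)|x_\alpha|^2>0 .$$
So $xv_\gamma\ne0$. As $x$ is locally nilpotent, $x\notin\s$. Thus $\n\cap\s=0$, and (\ref{dim}) yields
\begin{equation}\label{split}
\hat\g=\n^{<0}\oplus\hat\g^{\ge0}\oplus\s^{<0}.
\end{equation}

\emph{Step 3: the inequality on $\Delta(G)$.} The submodule $V_k\subset V^{\otimes k}$ generated by $v_0^{\otimes k}$ is irreducible and contains $v_\delta^{\otimes k}$ for all $\delta\in X$. By (\ref{split}) and the Poincar\'e--Birkhoff--Witt theorem,
$$V_k=\n V_k+U(\hat\g^{\ge0})\,v_\gamma^{\otimes k}.$$
The eigenvalues of $D_\xi$ on the second summand are at least $k\phi_\xi(\gamma)$. Let $(q',\ve')$ be a rational point of $\Delta(G)$. By Proposition \ref{reduce} and Theorem \ref{finite}(a), some $V_k$ contains a lowest weight vector for $G\times S^1$ of weight $-k(q',\ve')$. This vector is orthogonal to $\n V_k$, so it is not orthogonal to the second summand. Its $D_\xi$-eigenvalue is $k(\ve'-\langle\xi,q'\rangle)$, which proves (\ref{support}) at $(q',\ve')$. Rational points are dense in $\Delta(G)$ by Corollary \ref{poly}.
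\end{proof}

\subsection{Counting walls}\label{count}

The number of negative eigenvalues of a Hermitian matrix is subadditive. We need this fact with the weights of a representation replaced by any Weyl invariant set of linear forms.

\begin{lemma}\label{subadd}
Let $\fc$ be a Cartan subalgebra of the Lie algebra $\fu$ of a compact connected group, and let $\mathcal R$ be a finite Weyl invariant set of linear forms on $\fc$. For $x\in\fu$, let $n(x)$ be the number of $b\in\mathcal R$ which are negative at a given conjugate of $x$ in $\fc$. Then $n(x+y)\le n(x)+n(y)$.
\end{lemma}

\begin{proof}
Write $x^+$ for the conjugate of $x$ in a closed chamber $\fc_+$. We claim that there is a piecewise linear path $\pi:[0,1]\to\fc_+$ from $x^+$ to $(x+y)^+$ whose successive velocities are $w_1y^+,\dots,w_my^+$, where $w_1>\dots>w_m$ in the Bruhat order. Suppose first that $x^+$, $y^+$ and $(x+y)^+$ are rational. By Theorem \ref{finite}(a) for a product of two orbits, there is $k$ such that the representation of highest weight $k(x+y)^+$ occurs in the tensor product of those of highest weights $kx^+$ and $ky^+$. Littelmann's rule \cite{Li} indexes the constituents by the Lakshmibai--Seshadri paths of shape $ky^+$ which stay in $\fc_+$ when started at $kx^+$, the end point being the highest weight. These paths have Bruhat decreasing velocities; dividing one by $k$ gives $\pi$. Rational triples are dense, again by Theorem \ref{finite}(a). Since there are finitely many chains $(w_i)$, and the durations range over a compact simplex, the claim follows in general.

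For $s,v\in\fc$ put
$$M(s,v)=\#\{b\in\mathcal R:b(s)<0\le b(v)\}.$$
We show that $M(\pi,\pi')$ does not increase. On a linear piece this is clear, since $b\circ\pi$ is nondecreasing when $b(\pi')\ge0$. At a break point $s\in\fc_+$, the velocity changes by a sequence of reflections $v\mapsto s_\alpha v$ with $\alpha(v)\le0\le\alpha(s)$. Consider a pair of distinct forms $b$, $b'=s_\alpha b$, labelled so that $b-b'$ is a positive multiple of $\alpha$. Then $b'(s)\le b(s)$ and $b(v)\le b'(v)$. The contribution of this pair to $M(s,v)-M(s,s_\alpha v)$ is
$$\big(\mathbf 1_{b'(s)<0}-\mathbf 1_{b(s)<0}\big)\big(\mathbf 1_{b'(v)\ge0}-\mathbf 1_{b(v)\ge0}\big)\ge0 .$$
Forms fixed by $s_\alpha$ contribute nothing. It follows that
\begin{align*}
n(x+y)&\le M(\pi(1),w_my^+)+n(y)\\
&\le M(x^+,w_1y^+)+n(y)\le n(x)+n(y).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{walls}]
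We apply the lemma to $\fl\oplus\bR$, identifying a point $y\in\a$ with $(y-\xi,1)\in\a\oplus\bR$. The roots of $\fl$ are the $\beta\in\Sigma_0$ with $\beta(\xi)\in\bZ$. So its Weyl group is generated by the reflections in the walls through $\xi$.

Take a ball centred at $\xi$ with $0$ and $\lambda$ in its interior. For each wall of multiplicity $j$ which meets the ball and misses $\xi$, take the linear form on $\a\oplus\bR$ which vanishes on the wall and equals $1$ at $\xi$. These forms make up a finite Weyl invariant set $\mathcal R$. For $y$ in the ball, $n(y-\xi,1)$ counts the walls of multiplicity $j$ separating $\xi$ from $y$. In particular $n(\eta,1)=n_j$. Since $n$ is invariant under positive scaling, the lemma gives
\begin{equation}\label{ineq}
n\big(-\xi+t(\xi+\eta),1\big)\le n(-\xi,1)+n_j\qquad(0<t<1).
\end{equation}

On $\fl$ the group $\Ad(e^{\theta\xi})$ is $2\pi$-periodic. By (\ref{vel}), $q$ is therefore the projection of $\xi+\eta$ to $\ker\ad\xi$. So $\xi+\eta=q+[\xi,w]$ for some $w\in\fl$, and
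$$-\xi+t(\xi+\eta)=\Ad(e^{tw})(-\xi+tq)+O(t^2).$$
The distance from a point of $\a$ to an adjoint orbit in $\fl$ is attained in $\a$. Hence the left side of (\ref{ineq}) counts the walls of multiplicity $j$ which separate $\xi$ from a point $tq+O(t^2)$ of $\a$. For small $t$, those which miss $0$ number $n(-\xi,1)$. Since $q$ is regular, those through $0$ number $n_j'$. Thus (\ref{ineq}) says that $n_j'\le n_j$.
\end{proof}

\section{The (equivariant) cohomology of $\Omega(G/K)$ for arbitrary rank}

We give $X$ the direct limit topology. By Quillen's theorem \cite[Sections 4 and 5]{Mi}, which holds for every involution, the inclusions $X\subset\Omega(G)$ and $X^\tau\subset\Omega(G)^\tau$ are homotopy equivalences. Being equivariant, they also induce isomorphisms in equivariant cohomology. We may therefore work with $X$.

\subsection{Bruhat cells and the involution}\label{cells}

Let $\mathcal B\subset L^+$ consist of the loops whose value at $0$ lies in the negative Borel subgroup. The orbits $C_\mu=\mathcal B\mu$, $\mu\in I$, are the cells of a CW decomposition of $X$ \cite{Mi}. The complex dimension $\ell(\mu)$ of $C_\mu$ is the number of hyperplanes $\{\alpha=n\}\subset\t$, $n\in\bZ$, which separate $\mu$ from the open fundamental alcove. The Bruhat order is generated by the relations $s\mu<\mu$, where $s$ is the reflection in such a hyperplane, and $\overline C_\mu=\bigcup_{\nu\le\mu}C_\nu$. Let $\int_\mu$ denote equivariant integration over the fundamental class of $\overline C_\mu$. The Schubert classes are defined by $\int_\mu x_\nu=\delta_{\mu\nu}$.

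In general $\tau$ does not permute these cells, so we group them. Choose $a$ in the interior of $\a_+$, so small that its eigenvalues on $\bC^{n_0}$ differ by less than $1$ in absolute value. It lies in the closed fundamental alcove. The reflections in the hyperplanes through $a$ generate the Weyl group $W_0$ of the centralizer $Z$ of $A$, and $W_0$ fixes $\a$ pointwise. Let $d(\mu)$ be the number of hyperplanes which separate $\mu$ from $a$. The other hyperplanes counted by $\ell(\mu)$ pass through $a$, so
$$d(\mu)=\min_{w\in W_0}\ell(w\mu).$$
Also $d(-\sigma\mu)=d(\mu)$, and $d=\ell$ on $I_A$.

\begin{lemma}\label{order}
If $\nu<\mu$ and $\nu\notin W_0\mu$, then $d(\nu)<d(\mu)$ and $|\nu-a|<|\mu-a|$.
\end{lemma}

\begin{proof}
Both quantities are $W_0$-invariant. So it is enough to treat $\nu=s\mu$, where the hyperplane of $s$ separates $\mu$ from $a$. The second inequality is then clear. Choose $w\in W_0$ with $\ell(w\mu)=d(\mu)$. The hyperplane of $wsw^{-1}$ separates $w\mu$ from $a$, hence from the alcove. So $d(\nu)\le\ell(w\nu)<\ell(w\mu)$.
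\end{proof}

\begin{lemma}\label{real}
Put $O_\mu=\bigcup_{w\in W_0}C_{w\mu}$. Then $\tau(O_\mu)=O_{-\sigma\mu}$. If $\mu\notin I_A$, then $O_\mu$ has no real point. If $\lambda\in I_A$, then $O_\lambda=C_\lambda$ is isomorphic to $\bC^{\ell(\lambda)}$, with $A\times S^1$ acting diagonally and $\tau$ acting by complex conjugation.
\end{lemma}

\begin{proof}
We have $O_\mu=\mathcal P\mu$, where $\mathcal P=\mathcal BW_0\mathcal B$. This group consists of the $g\in L^+$ such that $g(0)$ lies in the parabolic subgroup with roots $\{\alpha:\alpha(a)\le0\}$. The antilinear map $\sigma$ preserves each $\a$-weight space of $\g^\bC$. So $\tau(\mathcal P)=\mathcal P$, which gives the first claim.

The flow $e^{tD_a}$ on $X$ commutes with $\tau$. Conjugation by $e^{tD_a}$ multiplies a matrix coefficient of $z^n$ of $\a$-weight $\chi$ by $e^{t(\chi(a)-n)}$. As $t\to\infty$, it therefore takes each element of $\mathcal P$ to a limit in $Z^\bC$. So each point of $O_\mu$ flows to a point of $Z^\bC\mu=Z\mu$. The limit is a homomorphism generated by some $\Ad(g)\mu$ with $g\in Z$. If the point is real, so is the limit. Then $\Ad(g)\mu$ lies in $\p$ and commutes with $\a$. Hence it lies in $\a$, and so does $\mu$.

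For $\lambda\in I_A$, the map $x\mapsto\exp(x)\lambda$ is an isomorphism from
$\bigoplus_{\alpha(a)<n<\alpha(\lambda)}z^n\g_\alpha$ onto $C_\lambda$. It commutes with $A\times S^1$ and $\tau$, and $\tau$ acts antilinearly on each weight space of $A\times S^1$. Choose a real basis of each weight space.
\end{proof}

These lemmas also settle the convexity question for Schubert varieties.

\begin{propo}\label{schubert}
One has $\Phi_A(\overline C_\mu\cap X^\tau)=\Phi_A(\overline C_\mu)$ if and only if $\mu\in I_A$.
\end{propo}

\begin{proof}
If $\mu\in I_A$, then Theorem \ref{finite}(b) applies to $\overline C_\mu$. Suppose $\mu\notin I_A$. A real point $\gamma\in\overline C_\mu$ lies in a cell $C_\nu$ with $\nu\in I_A$ and $\nu<\mu$, and it flows to $\nu$ under $e^{tD_a}$. By (\ref{D}), $\phi_a$ is nondecreasing along this flow. Since $\phi_a(\nu)=\frac12|\nu-a|^2-\frac12|a|^2$, Lemma \ref{order} gives $\phi_a(\gamma)\le\phi_a(\nu)<\phi_a(\mu)$. So $\Phi_A(\gamma)\neq\Phi_A(\mu)$.
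\end{proof}

\subsection{The ring structure}

Put $X_n=\bigcup_{d(\mu)\le n}C_\mu$. By Lemmas \ref{order} and \ref{real}, it is a finite $\Gamma$-invariant subcomplex. Moreover $X_n\setminus X_{n-1}$ is the topological disjoint union of the cells $C_\lambda$ with $\lambda\in I_A$, $\ell(\lambda)=n$, and of a $\Gamma$-invariant set $F_n$ without real points.

Choose a basis $\chi_i$ of the characters of $S$, and let $s_i=w_1(\chi_i|_{S_2})$. Each $\chi_i$ extends to a homomorphism $\Gamma\to O(2)$, with $\tau$ acting by conjugation; let $t_i$ be its class $w_2$. Let $u$ generate $H^1(B\langle\tau\rangle)$. By the Leray--Hirsch theorem, $H^*(B\Gamma)$ is the polynomial ring in $u$ and the $t_i$. We have
\begin{equation}\label{point}
\rho(u)=0,\qquad\rho(t_i)=c_1(\chi_i),\qquad r(t_i)=s_iu+s_i^2 .
\end{equation}
The target of $r$ is the polynomial ring $H^*_{S_2}(X^\tau)[u]$.

\begin{lemma}\label{lift}
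For $\lambda\in I_A$ there are classes $\tilde x_\lambda\in H_\Gamma^{2\ell(\lambda)}(X)$ such that $\rho(\tilde x_\lambda)=x_\lambda$, $\int_\nu\tilde x_\lambda=\delta_{\lambda\nu}$ for $\nu\in I_A$, and
\begin{equation}\label{conj}
r(\tilde x_\lambda)=y_\lambda u^{\ell(\lambda)}+\text{terms of lower degree in }u,
\end{equation}
where the $y_\lambda$ form a basis of $H^*_{S_2}(X^\tau)$ over $H^*(BS_2)$.
\end{lemma}

\begin{proof}
Let $n=\ell(\lambda)$. Since $\ell\ge d$, all cells outside $X_n$ have real dimension at least $2n+2$. So $H^j_\Gamma(X,X_n)=0$ for $j\le2n+1$, and
$$H^{2n}_\Gamma(X,X_{n-1})\simeq H^{2n}_\Gamma(X_n,X_{n-1}).$$
The equivariant Thom class of $C_\lambda$, extended by zero, is an element of the group on the right. Let $\tilde x_\lambda$ be its image in $H_\Gamma^{2n}(X)$.

Its integral over $\overline C_\lambda$ is $1$. If $\mu\ne\lambda$ and $\ell(\mu)\le n$, then $\overline C_\mu$ lies in $X_n\setminus C_\lambda$, where $\tilde x_\lambda$ vanishes. If $\ell(\mu)>n$, then $\int_\mu$ vanishes on all classes of degree $2n$. This proves the first two claims.

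Each $X_m^\tau\setminus X_{m-1}^\tau$ is a disjoint union of real $m$-cells. So $H^j_{S_2}(X^\tau,X_{n-1}^\tau)=0$ for $j<n$. This gives (\ref{conj}), with $y_\lambda$ coming from $H^n_{S_2}(X^\tau,X_{n-1}^\tau)$. The Thom class of $\bC^n$ restricts to the Thom class of $\bR^n$ times the Euler class of $i\bR^n$, and the latter is monic of degree $n$ in $u$. So $y_\lambda$ extends the Thom class of $C_\lambda^\tau$ in $H^n_{S_2}(X_n^\tau,X_{n-1}^\tau)$. These Thom classes form a basis of $H^*_{S_2}(X_n^\tau,X_{n-1}^\tau)$. By induction on $n$, the exact sequences of these pairs are short exact and the $y_\lambda$ with $\ell(\lambda)\le n$ form a basis of $H_{S_2}^*(X_n^\tau)$. In each degree these groups stabilize to $H^*_{S_2}(X^\tau)$.
\end{proof}

Call a class $w\in H^{2n}_\Gamma(X)$ \emph{pure} if $r(w)$ has degree at most $n$ in $u$. In that case let $\tilde\kappa(w)$ be the coefficient of $u^n$. The pure classes span a graded subring, on which $\tilde\kappa$ is a ring homomorphism.

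\begin{lemma}\label{structure}
Let $F$ be the $H^*(B\Gamma)$-span of the $\tilde x_\lambda$, and let $F_0$ be their span over the polynomials in the $t_i$. Then $H^*_\Gamma(X)=F\oplus\ker r$. A class of even degree is pure if and only if it lies in $F_0\oplus\ker r$. Moreover $\ker r=\bigcap_{\nu\in I_A}\ker\int_\nu$.
\end{lemma}

\begin{proof}
Put $J=\bigcap_{\nu\in I_A}\ker\int_\nu$. By Lemma \ref{lift}, $F$ is free on the $\tilde x_\lambda$ and $H_\Gamma^*(X)=F\oplus J$.

Let $u^kt^{\mathbf m}\tilde x_\lambda$ have degree $n$. By (\ref{point}) and (\ref{conj}), its image under $r$ has leading term $s^{\mathbf m}y_\lambda u^{(n+k)/2}$. The classes $s^{\mathbf m}y_\lambda$ are linearly independent. Looking at the largest $k$ which occurs in a homogeneous element of $F$, we see that $r$ is injective on $F$ and that the pure elements of $F$ are those in $F_0$.

It remains to show that $r(J)=0$. Every element of $\Gamma\setminus S$ is conjugate to $\tau$, because $s\tau s^{-1}=s^2\tau$. So all isotropy groups on $F_n$ lie in $S$, where $u$ restricts to zero. By the localization theorem \cite[Section 3.1]{AlP}, the summand of $H^*_\Gamma(X_n,X_{n-1})$ which corresponds to $F_n$ vanishes when $u$ is inverted. By induction, $H^*_\Gamma(X_n)[u^{-1}]$ is generated over $H^*(B\Gamma)[u^{-1}]$ by the $\tilde x_\lambda$ with $\ell(\lambda)\le n$. For $w\in J$ we can thus write $u^kw=\sum_{\ell(\lambda)\le n}c_\lambda\tilde x_\lambda$ on $X_n$, for some $k$. Applying $\int_\lambda$ gives $c_\lambda=0$. Since $u$ is not a zero divisor in $H^*_{S_2}(X_n^\tau)[u]$, the class $r(w)$ vanishes on every $X_n^\tau$. Hence $r(w)=0$.
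\end{proof}

\begin{proof}[Proof of Theorem \ref{third}(a)]
Since $\rho(u)=0$, Lemma \ref{structure} gives $R=\rho(F_0)+N$. Here $\rho(F_0)$ is the $H^*(BS)$-span of the $x_\lambda$ with $\lambda\in I_A$, and $\kappa$ maps it bijectively onto $H^*_{S_2}(X^\tau)$. Integration commutes with $\rho$. So the coefficient of $x_\nu$ in an element of $N$ is zero for all $\nu\in I_A$, that is, $\kappa(N)=0$. Thus $\kappa$ induces a bijection from $R/N$ to $H^*_{S_2}(X^\tau)$.

Next,
\begin{equation}\label{pure}
\kappa(\rho(w))=\tilde\kappa(w)\qquad\text{for every pure class }w.
\end{equation}
On $F_0$ this follows from (\ref{point}) and (\ref{conj}), and on $\ker r$ both sides vanish. As $H^*_S(X)$ is zero in odd degrees, $R$ is spanned by images of pure classes. Since $\rho$ and $\tilde\kappa$ are multiplicative, so is $\kappa$ on $R$.
\end{proof}

\subsection{Pontryagin products and Steenrod squares}

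\begin{proof}[Proof of Theorem \ref{third}(b)]
Now $S$ is trivial, and the $y_\lambda$ are dual to the cells $C_\lambda^\tau$. The multiplication $m:\Omega(G\times G)\to\Omega(G)$ commutes with the involutions. So $m^*\tilde x_\nu$ is pure and $\tilde\kappa(m^*\tilde x_\nu)=m^*y_\nu$. Formula (\ref{pure}) for $(G\times G,\sigma\times\sigma)$ gives $\kappa(m^*x_\nu)=m^*y_\nu$. The two bases for this pair are $x_\lambda\times x_\mu$ and $y_\lambda\times y_\mu$. Comparing coefficients proves the formula for the Pontryagin product.

For $y$ of degree $n$ put $\St(y)=\sum_j\Sq^j(y)u^{n-j}$. We claim that
\begin{equation}\label{st}
r(\tilde x_\lambda)=\St(y_\lambda).
\end{equation}
The total square $\Sq$ is invertible on $\prod_jH^j(X^\tau)$, so we can write $r(\tilde x_\lambda)|_{u=1}=\Sq(b)$. For $\nu\in I_A$, let $\pi:Y\to\overline C_\nu$ be a resolution of singularities which is defined over $\bR$ and is an isomorphism over $C_\nu$. Then $\pi_*[Y^\tau]=y^\nu$. The normal bundle of $Y^\tau$ in $Y$ is its tangent bundle twisted by the sign character. The mod $2$ localization formula at $u=1$, followed by Wu's formula, gives
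$$\delta_{\lambda\nu}=\int_Y\pi^*\tilde x_\lambda=\int_{Y^\tau}\frac{\Sq(\pi^*b)}{w(Y^\tau)}=\int_{Y^\tau}\pi^*b=\langle b,y^\nu\rangle .$$
So $b=y_\lambda$, which proves (\ref{st}).

For $y$ of degree $n$ one has the standard identity
$$\Sq\St(y)=\sum_j(1+u)^{n-j}\St(\Sq^jy).$$
(It is immediate for $n=1$, both sides are multiplicative, and products of classes of degree one detect such identities.) Let $w_j$ be the sum of classes $\tilde x_\nu$ with $r(w_j)=\St(\Sq^jy_\lambda)$. The identity shows that $\Sq^{2i}\tilde x_\lambda-w_i$ lies in $uF+\ker r$. Applying $\kappa\rho$ gives $\kappa(\Sq^{2i}x_\lambda)=\Sq^iy_\lambda$. Finally $N=\rho(\ker r)$ is stable under the squares, so the formula holds on all of $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sym}]
For every involution, \cite[Section 3.2]{JM} gives an action of $A_2\times\bZ_2$ on $\Omega(G/K)$ and an equivariant map $\Omega(G)^\tau\to\Omega(G/K)$ which is a homotopy equivalence. Restriction to $[0,\pi]$ identifies $\Omega(G)^\tau$ with the group of paths from $e$ to $K$. This is a subgroup of the contractible group of all paths starting at $e$, with quotient $G/K$. So $G/K$ is a classifying space of $\Omega(G)^\tau$, and the Pontryagin rings agree as well. Since $G$ is a group, $\Omega(G)$ is homotopy commutative, and $b_\nu^{\lambda\mu}=b_\nu^{\mu\lambda}$. Every compact simply connected symmetric space of positive dimension has the form $G/K$.
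\end{proof}

\section{Examples and counterexamples}\label{examples}

\subsection{Examples}

The group $G_0$ is read off from the restricted root system. Here are some cases.

\begin{center}
\begin{tabular}{|l|l|}
\hline
$G/K$&$G_0$\\ \hline
$SU(2n)/Sp(n)$&$SU(n)$\\
oriented $n$-planes in $\bR^m$, $m>2n$&$Spin(2n+1)$\\
$n$-planes in $\bC^m$ or $\mathbb H^m$, $m\ge2n$&$Sp(n)$\\
$EII$, $EVI$, $EIX$&$F_4$\\
$E_6/F_4$&$SU(3)$\\ \hline
\end{tabular}
\end{center}

\noindent For instance, once the metrics are normalized, the complex and quaternionic Grassmannians of rank $n$ all have the polyhedron $\Delta(Sp(n))$.

Already for $G_0=SU(3)$, the polyhedron $\Delta(G_0)$ is smaller than the dominant part of the abelian one. Take $\xi=\frac i3\diag(2,-1,-1)$. The minima of $\phi_\xi$ are the loops (\ref{crit}) with $\eta$ conjugate to $-\xi$. For these, $\xi+\eta=i(e_1e_1^*-vv^*)$ with $|v|=1$, and $p(\gamma)$ is the block diagonal part of this matrix, with blocks of sizes $1$ and $2$. The second block has rank at most one, so $\det p(\gamma)=0$. The homomorphisms generated by $i\diag(1,-1,0)$ and $i\diag(1,0,-1)$ are minima. The midpoint of these two matrices is dominant and invertible. So the midpoint of the two moment values is not in $\Delta(SU(3))$.

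Suppose next that $Z=T$ (the quasi-split case) and that $S$ is trivial. Then $\tau$ permutes the Bruhat cells, and the invariant cells are those indexed by $I_A$. Elements of $R$ are invariant. A class $x+\tau^*x$ is the image under $\rho$ of a transfer, and transfers restrict to zero on $X^\tau$. Hence
$$R=\ker(1+\tau^*),\qquad N=\im(1+\tau^*),$$
and the Pontryagin ring is likewise $\ker(1+\tau_*)/\im(1+\tau_*)$. For $G/K=\bC P^2$, one of the counterexamples of \cite{JM}, we have $H_*(\Omega(SU(3)))=\bZ_2[h_1,h_2]$ with $\deg h_j=2j$. The involution exchanges the two Schubert classes $h_2$ and $h_2+h_1^2$. With $w=h_2(h_2+h_1^2)$ we recover
$$H_*(\Omega(\bC P^2))=\bZ_2[h_1,w]/(h_1^2),$$
where $h_1$ and $w$ now have degrees $1$ and $4$.

\subsection{Counterexamples}

The subquotient in Theorem \ref{third} cannot be replaced by the whole ring. Indeed $\dim H^n(\Omega(G)^\tau)=\dim H^{2n}(\Omega(G))$ for all $n$ exactly when $I_A=I$, that is, in maximal rank.

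Invariance under $\tau$ is not enough in Proposition \ref{schubert}. For $SU(4)/Sp(2)$, in suitable coordinates $I_A$ is generated by $i\diag(1,1,-1,-1)$. The union of the cells indexed by $0$ and the coroots is a $\tau$-invariant Schubert variety. By Lemma \ref{real}, its only real point is the constant loop.

Finally, Theorem \ref{first} fails if $G$ is not simply connected. Take $PU(3)$ with the inner involution which defines $\bC P^2$, and put $|x|^2=-\operatorname{tr}x^2$. In suitable coordinates $\a$ is spanned by $\lambda=i\diag(1,0,-1)$. The involution $\tau$ acts by $-1$ on $\pi_1(PU(3))=\bZ_3$, so real loops lift to loops in $SU(3)$. By Theorem \ref{first}(b), their images under $\Phi_A$ lie in $\cvx\{(n\lambda,n^2):n\in\bZ\}$. The homomorphism generated by $\frac i3\diag(2,-1,-1)$ has image $(\lambda/2,1/3)$, which lies outside this set.

\end{document}
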